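\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\sub}{\mathrm{sub}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\parbreak}{\par\bigskip\noindent\ignorespaces}

\title{Branching laws for $O(1,N)$ by polar decomposition}
\author{Claude}
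\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the branching law of M\"ollers and Oshima for the
restriction from $O(1,n+1)$ to $O(1,m+1)\times O(n-m)$, $0<m<n$, of the
spherical unitary principal series, the spherical complementary series and the
discrete series for the hyperboloid.\\
These representations act on distributions on a sphere, where the subgroup has
one open and one closed orbit. Restriction to the open orbit gives the
continuous spectrum. The leading coefficients of distributions supported on the
closed orbit give the discrete spectrum. One lemma, based on the polar
decomposition, turns each of these maps into a unitary equivalence. Neretin
sketched this plan for the complementary series with $m=n-1$; we carry it out in
all cases.

\medskip\noindent\emph{2020 MSC:} Primary 22E46; Secondary 43A85, 46E35.

\medskip\noindent\emph{Key words and phrases:} branching law, complementary
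series, relative discrete series, polar decomposition, Sobolev space.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An intertwining operator need not be unitary, or even bounded, to prove that two
unitary representations are equivalent. If it is closed, densely defined and
injective with dense range, then the isometric factor of its polar decomposition
is a unitary equivalence. This version of Schur's lemma is classical (see
Mackey~\cite{Mac76}), and it underlies the restriction principle of \'Olafsson
and {\O}rsted~\cite{OO96}. It allows one to compare two invariant inner products
without expressing one in terms of the other.

\parbreak
Such a comparison is what many restriction problems require. When a subgroup has
an open dense orbit in a flag variety, a unitary principal series representation
restricts to an $L^2$-space on that orbit. For a complementary series
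representation the invariant norm is no longer an $L^2$-norm, and the Hilbert
space may contain distributions supported on the boundary of the orbit. In this
note we use the polar decomposition to determine the contributions of both the
orbit and its boundary for the symmetric subgroups of $G=O(1,n+1)$.

\parbreak
We keep the parameters of \cite{MO15}; definitions are given in
Section~\ref{sec:model}. The principal series representation
$\pi^G_{\sigma,\varepsilon}$, where $\sigma\in\CC$ and
$\varepsilon\in\ZZ/2\ZZ$, is irreducible and unitarizable for
$\sigma\in i\RR\cup(-n,n)$. For $\sigma\in n+2\NN$ it contains an irreducible
unitarizable subrepresentation $\pi^G_{\sigma,\varepsilon,\sub}$, a discrete
series representation for the hyperboloid. The same symbols denote the unitary
completions. Let
\[
  H=O(1,m+1)\times O(n-m),\qquad 0<m<n.
\]
The following is the main theorem of M\"ollers and Oshima~\cite{MO15}.

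\begin{thm*}[see Theorem~\ref{thm:main}]
Let $\varepsilon\in\ZZ/2\ZZ$. If $\sigma\in i\RR\cup(-n,n)$, then
\begin{multline*}
  \pi^G_{\sigma,\varepsilon}\big|_H\cong\bigoplus_{k=0}^\infty
  \Bigg(\int^\oplus_{i\RR_+}\pi^{O(1,m+1)}_{\tau,\varepsilon+k}\td\tau\\
  \oplus\bigoplus_{0\leq j<\frac{|\Real\sigma|-n+m-2k}{4}}
  \pi^{O(1,m+1)}_{|\Real\sigma|-n+m-2k-4j,\varepsilon+k}\Bigg)
  \boxtimes\calH^k(\RR^{n-m}).
\end{multline*}
If $\sigma=n+2u$ with $u\in\NN$, then
\begin{multline*}
  \pi^G_{\sigma,\varepsilon,\sub}\big|_H\cong\bigoplus_{k=0}^\infty
  \Bigg(\int^\oplus_{i\RR_+}\pi^{O(1,m+1)}_{\tau,\varepsilon+k}\td\tau
  \oplus\bigoplus_{0\leq j\leq\frac{u-k}{2}}
  \pi^{O(1,m+1)}_{m+2u-2k-4j,\varepsilon+k,\sub}\\
  \oplus\bigoplus_{\frac{u-k}{2}<j<\frac{m+2u-2k}{4}}
  \pi^{O(1,m+1)}_{m+2u-2k-4j,\varepsilon+k}\Bigg)
  \boxtimes\calH^k(\RR^{n-m}).
\end{multline*}
In all sums $j$ runs through $\NN$.
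\end{thm*}

The proof in \cite{MO15} reduces the problem to a hypergeometric differential
operator and diagonalizes it with the Kodaira--Titchmarsh formula. It then shows
that the resulting transform is equivariant, using analytic vectors and
estimates for $K$-Bessel functions. Along the way it finds an explicit
intertwining operator with its Plancherel density \cite[Theorem~4.1]{MO15}. We
neither use nor reprove that explicit formula.

Our argument needs none of these steps. For $\sigma>0$ the Hilbert space is a
subspace of finite codimension in the Sobolev space of order $-\sigma/2$ on
$S^n$ (Section~\ref{sec:model}). Restriction to $S^n\setminus S^m$ splits off
$L^2(\HH^{m+1}\times S^{n-m-1})$, where $\HH^{m+1}$ is real hyperbolic space
(Section~\ref{sec:open}). What remains are the distributions supported on $S^m$.
Their leading coefficients in transversal order $l=k+2j$ transform with the
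parameter $\sigma-n+m-2l$, and order $l$ occurs precisely when this number is
positive (Section~\ref{sec:closed}). The branching law is then read off in
Section~\ref{sec:decomp}.

Besides basic facts on distributions and Hilbert spaces we quote two classical
results: the invariant norm on the spherical principal series, and the
Plancherel theorem for $\HH^{m+1}$. The latter does not involve $\sigma$ and has
no discrete part. It was used in \cite[Appendix~A]{MO15} for $\sigma\in i\RR$,
and we show that it is all the spectral theory needed for the other parameters
as well.

\parbreak
To our knowledge \cite{MO15} contains the only earlier proof of the whole
theorem. The following work is related to ours.
\begin{itemize}
\item The closest is Neretin's survey \cite[\S8]{Ner18}, and the plan of our
  proof is due to him. For the complementary series and $m=n-1$ he sketches how
  to filter the distributions on the equator by normal derivatives and how to
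  compare the rest with $L^2$ by a closed intertwining operator. He attributes
  the spectrum in this case to Boyer (1973) and refers to \cite{Ner86,NO97} for
  the method. We supply a complete proof, in arbitrary codimension and including
  $\sigma\in n+2\NN$. Two simplifications keep it short. The steps of the
  filtration are handled by the same lemma as the open orbit, so their norms are
  never computed. This lemma also tolerates finitely many linear constraints, so
  the points of reducibility are treated together with the complementary series.
\item For $m=n-1$, Weiske~\cite{Wei24} obtained the branching laws and explicit
  Plancherel formulas, also for differential forms. He continues the Plancherel
  formula of the open orbit analytically, using the Kobayashi--Speh
  classification of symmetry breaking operators.
\item Discrete components were constructed by restricting functions or extending
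  distributions by Speh--Venkataramana~\cite{SV11} and Zhang~\cite{Zha15}, and
  by means of covariant differential operators by
  M\"ollers--{\O}rsted--Zhang~\cite{MOZ14}.
\end{itemize}

\paragraph{Notation.} $\NN=\{0,1,2,\ldots\}$, $\RR_+=(0,\infty)$ and $d=n-m$.
We write $\calP^l(\RR^d)$ for the homogeneous polynomials of degree $l$ and
$\calH^l(\RR^d)$ for the harmonic ones among them. Spaces of distributions carry
the weak topology.

\section{Sobolev model of some representations of $O(1,n+1)$}\label{sec:model}

This section collects the standard material we need. In the first two
subsections $N\geq1$ stands for either $n$ or $m$.

\subsection{Principal series representations on the light cone}

Let $G_N\subset O(1,N+1)$ be the subgroup preserving the forward light cone
\[
  \Xi_N=\{\xi\in\RR^{N+2}:\xi_0^2=\xi_1^2+\cdots+\xi_{N+1}^2,\ \xi_0>0\},
\]
so that $O(1,N+1)=G_N\times\{\pm1\}$. For $\sigma\in\CC$ the group $G_N$ acts by
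translation on the space $I^N_\sigma$ of smooth functions on $\Xi_N$ which are
homogeneous of degree $-\frac{N+\sigma}{2}$. Letting $-1$ act by
$(-1)^\varepsilon$ gives the principal series representation
$\pi^{O(1,N+1)}_{\sigma,\varepsilon}$. We work with $G_N$ and return to
$\varepsilon$ in Section~\ref{sec:decomp}.

Restriction to the sphere $S^N=\{\xi\in\Xi_N:\xi_0=1\}$ identifies $I^N_\sigma$
with $C^\infty(S^N)$. Integration against the round measure $\mathrm{d}\omega$
is $G_N$-invariant on functions homogeneous of degree $-N$. Hence
$\langle f,\varphi\rangle=\int_{S^N}f\varphi\td\omega$ is an invariant pairing
of $I^N_\sigma$ with $I^N_{-\sigma}$, and the action on $I^N_\sigma$ extends to
\[
  \calD^N_\sigma:=(I^N_{-\sigma})'=\calD'(S^N).
\]
For $\sigma\in i\RR$ it is unitary on $V^N_\sigma:=L^2(S^N)$.

\subsection{The invariant norm}

Put $\Sigma_N=(0,N)\cup(N+2\NN)$. For $\sigma=N+2u$, $u\in\NN$, let
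$F^N_\sigma\subset I^N_{-\sigma}$ consist of the restrictions to $\Xi_N$ of the
homogeneous polynomials of degree $u$ on $\RR^{N+2}$. On $S^N$ this is the sum
of the spaces of spherical harmonics of degree at most $u$. For all other
$\sigma$ put $F^N_\sigma=0$.

\begin{fact}[Johnson--Wallach \cite{JW77}]\label{fact:norm}
For $\sigma\in\Sigma_N$ the annihilator of $F^N_\sigma$ in $I^N_\sigma$ is
irreducible and has the invariant norm
\[
  \|f\|^2=\sum_p
  \frac{\Gamma(p+\frac{N-\sigma}{2})}{\Gamma(p+\frac{N+\sigma}{2})}\,
  \|f_p\|^2_{L^2(S^N)}.
\]
Here $f=\sum_pf_p$ is the expansion into spherical harmonics, with $p\geq0$ if
$\sigma<N$ and $p>u$ if $\sigma=N+2u$. For $0<\sigma<N$ the unitary
representations with parameters $\sigma$ and $-\sigma$ are equivalent.
\end{fact}

Let $V^N_\sigma$ be the completion in this norm. It is the space of
$\pi^{O(1,N+1)}_{\sigma,\varepsilon}$ if $\sigma<N$, and of
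$\pi^{O(1,N+1)}_{\sigma,\varepsilon,\sub}$ if $\sigma\in N+2\NN$. By Stirling's
formula the coefficients above are comparable to $(1+p)^{-\sigma}$. Writing
$W^s$ for the $L^2$-Sobolev space of order $s$, we therefore have
\begin{equation}\label{eq:sobolev}
  V^N_\sigma=\{f\in W^{-\sigma/2}(S^N):\langle f,F^N_\sigma\rangle=0\}
\end{equation}
with an equivalent norm. The inclusion $V^N_\sigma\subset\calD^N_\sigma$ is
continuous and equivariant.

\subsection{The subgroup and its orbits}

Write the points of $\RR^{n+2}$ as $(\xi,y)\in\RR^{m+2}\times\RR^d$. Up to
conjugacy, $H$ is the block diagonal subgroup for this splitting. Then
$H=H_+\times\{\pm1\}$ with $H_+=G_m\times O(d)$. The group $H_+$ preserves
$\Xi_m=\Xi_n\cap\{y=0\}$, and it acts transitively on
\[
  X=\Xi_n\cap\{|y|=1\}=\HH^{m+1}\times S^{d-1},
\]
where $\HH^{m+1}$ is the upper sheet of $\xi_0^2-\xi_1^2-\cdots-\xi_{m+1}^2=1$.
Each ray of $\Xi_n\setminus\Xi_m$ meets $X$ exactly once, which identifies $X$
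with $S^n\setminus S^m$. As $|y|^{-n}$ is $H_+$-invariant and homogeneous of
degree $-n$, the invariant measure on $X$ corresponds to
$|y|^{-n}\td\omega$.

\begin{fact}[Plancherel theorem, {\cite[Chapter~III, \S1]{Hel08}}]
As unitary representations of $G_m$ we have
$L^2(\HH^{m+1})\cong\int^\oplus_{i\RR_+}V^m_\tau\td\tau$.
\end{fact}

Expanding $L^2(S^{d-1})$ into spherical harmonics, we get
\begin{equation}\label{eq:L2X}
  L^2(X)\cong\bigoplus_{k=0}^\infty
  \Big(\int^\oplus_{i\RR_+}V^m_\tau\td\tau\Big)\boxtimes\calH^k(\RR^d).
\end{equation}

\section{Reduction to the closed orbit}\label{sec:open}

In this section we split off the continuous spectrum.

\subsection{A form of Schur's lemma}

\begin{lem}\label{lem:polar}
Let $V$ and $V'$ be unitary representations of a group. Suppose that $V'$ is
continuously and equivariantly embedded in a Hausdorff topological vector space
$E$ on which the group acts linearly. Let $A:V\to E$ be a continuous equivariant
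linear map such that
\begin{enumerate}[(i)]
\item $A^{-1}(V')$ is dense in $V$,
\item $A(V)\cap C$ has finite codimension in $C$ for some dense subspace
  $C\subset V'$,
\item $V'$ has no non-zero finite-dimensional invariant subspace.
\end{enumerate}
Then $V$ is unitarily equivalent to $\ker A\oplus V'$.
\end{lem}

\begin{proof}
Let $T$ be the restriction of $A$ to $A^{-1}(V')$, viewed as an operator from
$V$ to $V'$. It is equivariant, it is densely defined by (i), and
$\ker T=\ker A$. It is closed: if $v_i\to v$ in $V$ and $Tv_i\to w$ in $V'$,
then $Av_i$ tends to both $Av$ and $w$ in $E$, so $Av=w$. The orthogonal
complement of the range of $T$ is invariant. It is finite-dimensional by (ii),
hence zero by (iii).

In the polar decomposition $T=U|T|$ \cite[Theorem~VIII.32]{RS80}, the partial
isometry $U$ therefore maps $(\ker A)^\perp$ unitarily onto $V'$. Conjugation by
a group element fixes $T$. Since the polar decomposition is unique, it also
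fixes $U$.
\end{proof}

\subsection{Restriction to the open orbit}

For $\sigma\in i\RR\cup\Sigma_n$ put
\[
  \calN=\{f\in V^n_\sigma:\supp f\subset S^m\}.
\]
Note that $\calN=0$ for $\sigma\in i\RR$.

\begin{prop}\label{prop:open}
As unitary representations of $H_+$ we have $V^n_\sigma\cong\calN\oplus L^2(X)$.
\end{prop}

\begin{proof}
Restriction of functions from $\Xi_n$ to $X$ is an $H_+$-equivariant map $R$ on
$I^n_\sigma$. By homogeneity it is given on the sphere by
\[
  Rf=|y|^{\frac{n+\sigma}{2}}f\big|_{S^n\setminus S^m}.
\]
This formula extends $R$ to a continuous equivariant map
$\calD^n_\sigma\to\calD'(X)$, whose kernel in $V^n_\sigma$ is $\calN$. We apply
Lemma~\ref{lem:polar} with $V=V^n_\sigma$, $V'=L^2(X)$ and $E=\calD'(X)$.
\begin{enumerate}[(i)]
\item The smooth functions in $V^n_\sigma$ are dense, and since
  $\Real\sigma\geq0$ they satisfy
  \[
    \|Rf\|^2_{L^2(X)}=\int_{S^n}|f|^2|y|^{\Real\sigma}\td\omega<\infty.
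  \]
\item Take $C=C_c^\infty(X)$. Every $g\in C$ equals $Rf$ for the smooth function
  $f=|y|^{-\frac{n+\sigma}{2}}g$, extended by zero to $S^n$. This $f$ lies in
  $V^n_\sigma$ once the finitely many linear conditions
  $\langle f,F^n_\sigma\rangle=0$ hold.
\item If $g_1,\ldots,g_r$ is an orthonormal basis of an invariant subspace of
  $L^2(X)$, then $\sum_i|g_i|^2$ is invariant, hence constant, and has integral
  $r$. As $X$ has infinite volume, $r=0$.\qedhere
\end{enumerate}
\end{proof}

\section{Distributions supported on the closed orbit}\label{sec:closed}

We now decompose $\calN$. Throughout this section $\sigma\in\Sigma_n$ and
\[
  \tau_l=\sigma-d-2l,\qquad l\in\NN.
\]
If $\tau_l>0$, then $\tau_l\in\Sigma_m$. Indeed, $\tau_l<m$ for $\sigma<n$, and
$\tau_l=m+2(u-l)$ for $\sigma=n+2u$.

\subsection{The transversal order}

Near $S^m$ we parametrize $S^n$ by $(1,\sqrt{1-|y|^2}\,x,y)$ with $x\in S^m$ and
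$|y|<1$. By Schwartz's structure theorem \cite[Theorem~2.3.5]{Hor90}, a
distribution $f$ on $S^n$ supported on $S^m$ is a finite sum
\begin{equation}\label{eq:layers}
  \langle f,\varphi\rangle=\sum_{|\alpha|\leq l}
  \big\langle f_\alpha,\partial_y^\alpha\varphi|_{y=0}\big\rangle
\end{equation}
with uniquely determined $f_\alpha\in\calD'(S^m)$.

Let $J_l\subset I^n_{-\sigma}$ be the $H_+$-invariant subspace of functions
whose derivatives of order at most $l$ vanish on $\Xi_m$. The distributions of
the form \eqref{eq:layers} with a given $l$ are exactly those that annihilate
$J_l$. So the ones in $V^n_\sigma$ form a closed invariant subspace $\calN_l$,
and
\[
  0=:\calN_{-1}\subset\calN_0\subset\calN_1\subset\cdots,\qquad
  \calN=\bigcup_l\calN_l.
\]

\begin{lem}\label{lem:fourier}
Let $f$ be given by \eqref{eq:layers}.
\begin{enumerate}[(a)]
\item If $\tau_l>0$ and all $f_\alpha$ are smooth, then
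  $f\in W^{-\sigma/2}(S^n)$.
\item If $\tau_l\leq0$ and $f\in W^{-\sigma/2}(S^n)$, then $f_\alpha=0$ for
  $|\alpha|=l$.
\end{enumerate}
\end{lem}

\begin{proof}
Using a partition of unity and local coordinates in $x$, we may assume that the
$f_\alpha$ are compactly supported distributions on $\RR^m$. Then $f$ has the
Fourier transform
$\hat f(\zeta,\eta)=\sum_\alpha\hat f_\alpha(\zeta)(-i\eta)^\alpha$, and
$f\in W^{-\sigma/2}$ means that
\[
  \int_{\RR^m}\int_{\RR^d}|\hat f(\zeta,\eta)|^2
  (1+|\zeta|^2+|\eta|^2)^{-\sigma/2}\td\eta\td\zeta<\infty.
\]
For $c>0$, a polynomial of exact degree $l$ on $\RR^d$ is square integrable
against $(c+|\eta|^2)^{-\sigma/2}$ if and only if $2l+d<\sigma$, that is,
$\tau_l>0$.

In case (a) the $\hat f_\alpha$ are square integrable and the weight is at most
$(1+|\eta|^2)^{-\sigma/2}$, so the integral is finite. In case (b) the inner
integral is finite for almost every $\zeta$, and this forces
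$\hat f_\alpha(\zeta)=0$ for $|\alpha|=l$.
\end{proof}

\subsection{The leading coefficients}

Let $q\in\calP^l(\RR^d)$ and $\psi\in I^m_{-\tau_l}$. Thus $\psi$ is homogeneous
of degree $\frac{\tau_l-m}{2}=\frac{\sigma-n}{2}-l$ on $\Xi_m$. Extend it to a
smooth function $\tilde\psi$ on $\Xi_n$, homogeneous of the same degree. Then
$q(y)\tilde\psi\in I^n_{-\sigma}$, and for $f\in\calN_l$ we put
\begin{equation}\label{eq:symbol}
  \langle A_lf,\psi\otimes q\rangle:=\langle f,q\tilde\psi\rangle.
\end{equation}
Another extension changes $q\tilde\psi$ by an element of $J_l$, so the right
hand side does not depend on $\tilde\psi$. In terms of \eqref{eq:layers},
\begin{equation}\label{eq:symbolcoord}
  \langle A_lf,\psi\otimes y^\alpha\rangle=\alpha!\,\langle f_\alpha,\psi\rangle,
  \qquad|\alpha|=l.
\end{equation}
Identifying the $O(d)$-module $\calP^l(\RR^d)$ with its dual, we obtain a
continuous map
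\[
  A_l:\calN_l\to\calD^m_{\tau_l}\boxtimes\calP^l(\RR^d),
  \qquad\ker A_l=\calN_{l-1}.
\]
It is $H_+$-equivariant. Indeed, for $h=(h_1,h_2)\in G_m\times O(d)$ we have
$h(q\tilde\psi)=(h_2q)(h\tilde\psi)$, and $h\tilde\psi$ is an extension of
$h_1\psi$.

\begin{prop}\label{prop:closed}
As unitary representations of $H_+$ we have
\[
  \calN\cong\bigoplus_{l\in\NN,\ \tau_l>0}V^m_{\tau_l}\boxtimes\calP^l(\RR^d).
\]
\end{prop}

\begin{proof}
If $\tau_l\leq0$, then $\calN_l=\calN_{l-1}$ by Lemma~\ref{lem:fourier}(b). So
it suffices to show for $\tau_l>0$ that
\[
  \calN_l\cong\calN_{l-1}\oplus V',\qquad\text{where }
  V'=V^m_{\tau_l}\boxtimes\calP^l(\RR^d).
\]
We apply Lemma~\ref{lem:polar} to $A_l$, with
$E=\calD^m_{\tau_l}\boxtimes\calP^l(\RR^d)$.
\begin{enumerate}[(i)]
\item First, $A_lf$ annihilates $F^m_{\tau_l}\otimes\calP^l(\RR^d)$ for every
  $f\in\calN_l$. There is something to check only if $\sigma=n+2u$ and
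  $l\leq u$. In that case $\psi\in F^m_{\tau_l}$ is given by a homogeneous
  polynomial of degree $u-l$ in $\xi$, which we take as $\tilde\psi$. Then
  $q\tilde\psi\in F^n_\sigma$, so \eqref{eq:symbol} vanishes by
  \eqref{eq:sobolev}.

  Now the $O(m+1)$-finite vectors $f$ are dense in $\calN_l$. For these, the
  components of $A_lf$ are $O(m+1)$-finite distributions on $S^m$, hence finite
  sums of spherical harmonics. Thus $A_lf\in V'$ by \eqref{eq:sobolev}.
\item Let $C$ be the space of smooth functions in $V'$. Given $g\in C$, define
  $f$ by \eqref{eq:layers}, with $f_\alpha=0$ for $|\alpha|<l$ and with the
  $f_\alpha$ for $|\alpha|=l$ obtained from $g$ through \eqref{eq:symbolcoord}.
  By Lemma~\ref{lem:fourier}(a) we have $f\in W^{-\sigma/2}(S^n)$. Once the
  finitely many linear conditions $\langle f,F^n_\sigma\rangle=0$ hold, $f$ lies
  in $\calN_l$ and $A_lf=g$.
\item Under $G_m$ the space $V'$ is a finite multiple of the
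  infinite-dimensional irreducible representation $V^m_{\tau_l}$.\qedhere
\end{enumerate}
\end{proof}

\section{Decomposition of representations}\label{sec:decomp}

To state both cases at once, let $\rho^N_{\sigma,\varepsilon}$ denote
$\pi^{O(1,N+1)}_{\sigma,\varepsilon}$ for $\sigma\in i\RR\cup(-N,N)$ and
$\pi^{O(1,N+1)}_{\sigma,\varepsilon,\sub}$ for $\sigma\in N+2\NN$.

\begin{thm}\label{thm:main}
Let $0<m<n$, $\sigma\in i\RR\cup(-n,n)\cup(n+2\NN)$ and
$\varepsilon\in\ZZ/2\ZZ$. Then
\[
  \rho^n_{\sigma,\varepsilon}\big|_H\cong\bigoplus_{k=0}^\infty
  \Bigg(\int^\oplus_{i\RR_+}\rho^m_{\tau,\varepsilon+k}\td\tau\oplus
  \bigoplus_{\substack{j\in\NN\\4j<|\Real\sigma|-d-2k}}
  \rho^m_{|\Real\sigma|-d-2k-4j,\varepsilon+k}\Bigg)\boxtimes\calH^k(\RR^d).
\]
\end{thm}

\begin{proof}
By the last sentence of Fact~\ref{fact:norm} we may assume
$\sigma\in i\RR\cup\Sigma_n$. The decomposition under $H_+$ follows from
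Proposition~\ref{prop:open}, formula \eqref{eq:L2X} and, for
$\sigma\in\Sigma_n$, Proposition~\ref{prop:closed}, because
\[
  \calP^l(\RR^d)=\bigoplus_{k+2j=l}|y|^{2j}\calH^k(\RR^d)
  \qquad\text{and}\qquad\tau_{k+2j}=\sigma-d-2k-4j.
\]
It remains to match the action of $-1\in H=H_+\times\{\pm1\}$. This element acts
by $(-1)^\varepsilon$ on $\rho^n_{\sigma,\varepsilon}$ and by $(-1)^{\delta+k}$
on $\rho^m_{\tau,\delta}\boxtimes\calH^k(\RR^d)$. The two agree for
$\delta=\varepsilon+k$.
\end{proof}

For $\sigma\in i\RR\cup(-n,n)$ all discrete parameters lie in $(0,m)$. For
$\sigma=n+2u$ they are the positive numbers $m+2u-2k-4j$. Such a number belongs
to $m+2\NN$ if $j\leq\frac{u-k}{2}$ and to $(0,m)$ otherwise. This gives the two
formulas in the Introduction.

\end{document}
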